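\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.7cm,right=2.7cm,top=3cm,bottom=3cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Symmetry without the Lipschitz condition]{Symmetry for nonlocal problems in bounded domains without the Lipschitz condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study nonnegative weak solutions of $(-\Delta)^su=h(x,u)$ in a bounded Steiner symmetric open set, with zero exterior data and possibly with a Hardy potential. For $s\ge 1/2$ we prove symmetry and strict monotonicity with no continuity assumption on $h$. For $s<1/2$ we prove them when $h$ is H\"older continuous in $u$ with exponent larger than $(1-2s)/(1+2s)$, and we show that they fail for bounded Borel nonlinearities.
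\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the theorem of Gidas, Ni and Nirenberg \cite{GNN}, refined in \cite{BN}, positive solutions of $-\Delta u=f(u)$ in a ball which vanish on the boundary are radially decreasing, provided that $f$ is locally Lipschitz. For H\"older continuous $f$ this is false \cite{GNN}. What remains is a weaker, local kind of symmetry \cite{Br2}, or full symmetry under further conditions on $f$ \cite{Li,Se}. We show that the fractional Laplacian is more rigid.

We consider the problem
\begin{equation}\label{P}
\left\{
\begin{array}{rcll}
(-\Delta)^su&=&h(x,u)&\text{in }\Omega,\\
u&\ge&0&\text{in }\Omega,\\
u&=&0&\text{in }\R^N\setminus\Omega,
\end{array}\right.
\end{equation}
in the weak sense of Definition \ref{def}, where $0<s<1$ and $N>2s$. The set $\Omega$ is open, bounded and Steiner symmetric: if $x=(x_1,x')\in\Omega$ and $|y_1|\le|x_1|$, then $(y_1,x')\in\Omega$. The nonlinearity $h:(\Omega\setminus\{0\})\times[0,\infty)\to\R$ is a Borel or a Carath\'eodory function, and we always assume
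\begin{enumerate}
\item[$(H_0)$] $h(y_1,x',\tau)\ge h(x_1,x',\tau)$ whenever $|y_1|\le|x_1|$.
\end{enumerate}
In particular $h$ is even in $x_1$. The model case is
\begin{equation}\label{hardy}
h(x,\tau)=\frac{g(\tau)}{|x|^{2s}}+f(x,\tau),\qquad g\ge0,
\end{equation}
with $f$ satisfying $(H_0)$. We shall use one of the following two conditions.
\begin{enumerate}
\item[$(H_1)$] For all $r,M>0$, $h$ is bounded on $(\Omega\setminus B_r)\times[0,M]$.
\item[$(H_2)$] There is $\beta\in(0,1)$, with $\beta\ge\frac{1-2s}{1+2s}$, such that for all $r,M>0$ the modulus
\[
\omega(\rho):=\sup\big\{|h(x,\tau_1)-h(x,\tau_2)|:\ x\in\Omega\setminus B_r,\ \tau_1,\tau_2\in[0,M],\ |\tau_1-\tau_2|\le\rho\big\}
\]
is $o(\rho^\beta)$ as $\rho\to0$.
\end{enumerate}
Local H\"older continuity in $\tau$, uniform in $x\in\Omega\setminus B_r$, with any positive exponent larger than $\frac{1-2s}{1+2s}$ implies $(H_2)$.

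Barrios, Montoro and Sciunzi \cite[Theorem 1.1]{BMS} proved symmetry and monotonicity of positive solutions $u\in C^0(\overline\Omega\setminus\{0\})$ in the case \eqref{hardy}, for smooth $\Omega$. They assume that $f$ and $g$ are locally Lipschitz in $\tau$, and moreover that either both are nondecreasing in $\tau$ or $f$ is H\"older continuous in $x$. Jarohs and Weth \cite{JW} treated bounded nonnegative solutions in all bounded Steiner symmetric open sets, for a large class of operators, again with a locally Lipschitz nonlinearity. See also \cite{FW,CLL}, as well as \cite{MPS} for singular solutions, \cite{BRS,XY} for the fractional $p$-Laplacian and \cite{SX} for a quantitative version. These papers use moving planes, where the Lipschitz condition provides the comparison principle in small domains. The results that we know without it concern special classes, such as nonnegative increasing $f(u)$ \cite{BLW}, or nonincreasing $f(u)/u$ and least energy solutions \cite{BP}.

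For $\lambda\in\R$ we write $x_\lambda=(2\lambda-x_1,x')$, $u_\lambda(x)=u(x_\lambda)$, $\Sigma_\lambda=\{x_1<\lambda\}$ and $\Omega_\lambda=\Omega\cap\Sigma_\lambda$. Our main result is the following.

\begin{theorem}\label{main}
Let $u\not\equiv0$ be a weak solution of \eqref{P} which is bounded outside every neighborhood of the origin. Assume $(H_0)$ and one of the following:
\begin{itemize}
\item[$(a)$] $s\ge1/2$ and $(H_1)$ holds;
\item[$(b)$] $(H_2)$ holds.
\end{itemize}
Then $u$ is even in $x_1$, $u>0$ a.e.\ in $\Omega$, and
\begin{equation}\label{strict}
u<u_\lambda\quad\text{a.e.\ in }\Omega_\lambda,\qquad\text{for every }\lambda<0.
\end{equation}
If $(b)$ holds and $u$ is continuous in $\Omega\setminus\{0\}$, then $u(x_1,x')$ is strictly increasing in $x_1$ in $\Omega\cap\{x_1<0\}$, for every $x'$. If $\Omega$ is a ball and $h$ is radial in $x$, then $u$ coincides a.e.\ with a strictly decreasing radial function.
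\end{theorem}

Case $(b)$ contains the theorem of \cite{BMS} (for the sign of $g$, see Remark \ref{sign}). Case $(a)$ applies to
\[
(-\Delta)^su=\vartheta\frac{u}{|x|^{2s}}+f(u),\qquad\vartheta\ge0,
\]
for every locally bounded Borel function $f$, with no condition on its sign, growth or monotonicity. The restriction on $s$ in $(a)$ is sharp.

\begin{theorem}\label{counter}
Let $0<s<1/2$, $N\ge1$ and $0<\e<1$. There are a Borel function $f:[0,\infty)\to[1-\e,1+\e]$ and a H\"older continuous weak solution of
\begin{equation}\label{ball}
(-\Delta)^su=f(u)\ \text{ in }B_1,\qquad u=0\ \text{ in }\R^N\setminus B_1,
\end{equation}
which is positive in $B_1$ and is not invariant under any isometry of $B_1$ other than the identity.
\end{theorem}

\begin{corollary}
Let $N\ge2$. The statement ``for every locally bounded Borel function $f$, all bounded nonnegative weak solutions of \eqref{ball} are radial'' is true if and only if $s\ge1/2$.
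\end{corollary}

For $s<1/2$ a gap remains between the two theorems. One would like to know whether continuity of $h$ is enough in this range. We can neither prove nor disprove this, and we do not claim that the exponent $\frac{1-2s}{1+2s}$ is optimal.

The proof replaces the comparison principle in small domains by a continuous Steiner symmetrization $u^t$. This tool, and the idea of testing the equation with $u^t-u$, are due to Brock \cite{Br1,Br2}; see \cite{So} for a variant related to moving planes. That nonlocal energies decrease at a linear rate under such a flow was proved by Carrillo, Hittmeir, Volzone and Yao \cite{CHVY}, and for Gagliardo seminorms by Delgadino and Vaughan \cite{DV}. This has been applied to Lipschitz steady states of a thin film equation \cite{DV}, to regular patches for active scalar equations \cite{GPSY} and to overdetermined problems \cite{DM}. Proposition \ref{decrease} below is a version of this fact.

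The main work here is the complementary step: for a \emph{weak} solution the energy cannot decrease at a linear rate. The flow is not differentiable in the energy space, and Theorem \ref{counter} shows that this step can fail. We obtain it from two estimates in the $x_1$-direction, which hold up to an arbitrarily rough boundary. To avoid the singularity at the origin, we move only the intervals whose midpoint lies to the left of a plane $\{x_1=\lambda\}$, $\lambda<0$.

Section 2 contains the functional setting and the two estimates. In Section 3 we prove a weak and a strong comparison principle, and in Section 4 we deduce Theorem \ref{main}. Theorem \ref{counter} is proved in Section 5.

\section{Notations and preliminary results}

Let $K(z)=c_{N,s}|z|^{-N-2s}$ be the kernel of $(-\Delta)^s$. With the unitary Fourier transform,
\[
\cE(u,\varphi):=\frac12\iint(u(x)-u(y))(\varphi(x)-\varphi(y))K(x-y)\,dx\,dy=\int|\xi|^{2s}\,\widehat u\,\overline{\widehat\varphi}\,d\xi .
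\]
We set $\cE(u)=\cE(u,u)$ and $H^s_0(\Omega)=\{u\in H^s(\R^N):u=0\text{ a.e.\ outside }\Omega\}$. On this space $\cE^{1/2}$ is equivalent to the $H^s$ norm.

\begin{definition}\label{def}
A nonnegative $u\in H^s_0(\Omega)$ is a weak solution of \eqref{P} if $v:=h(\cdot,u)\in L^1(\Omega)$ and
\[
\cE(u,\varphi)=\int_\Omega v\varphi\,dx\qquad\text{for all }\varphi\in H^s_0(\Omega)\cap L^\infty(\Omega).
\]
\end{definition}

In Sections 2--4, a \emph{solution} is a weak solution which is bounded outside every neighborhood of the origin, and $v$ is extended by zero outside $\Omega$. For $\varphi$ as in the definition we have
\begin{equation}\label{expand}
\cE(u+\varphi)-\cE(u)=2\int v\varphi\,dx+\cE(\varphi).
\end{equation}

\noindent{\bf Notation.} We fix $R$ with $\Omega\subset(-R,R)^N$. A \emph{line} is always parallel to $e_1$. If it meets $\Omega$, it does so in an interval $(-d,d)$, which we call its \emph{chord}. We put $D_r\varphi(x)=\varphi(x)-\varphi(x-re_1)$. By Plancherel's theorem,
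\begin{equation}\label{transl}
\|D_r\varphi\|_2^2\le Cr^{2s}\cE(\varphi).
\end{equation}
Constants may depend on $u$, $h$, $\Omega$ and $\lambda$, but not on the small parameters, unless a subscript says so.

\medskip

The first regularity result is used in case $(a)$.

\begin{proposition}\label{rega}
Let $s\ge1/2$, assume $(H_1)$, and let $u$ be a solution. Then $u(\cdot,x')\in W^{1,1}(\R)$ for a.e.\ $x'$, and $\partial_1u\in L^1(\Sigma_\lambda)$ for every $\lambda<0$.
\end{proposition}

\begin{proof}
Let $\chi$ be smooth, bounded with all its derivatives, and zero near the origin. Put $U=\chi u$ and
\[
V(x)=\chi v+u\,(-\Delta)^s\chi-\int(\chi(x)-\chi(y))(u(x)-u(y))K(x-y)\,dy .
\]
By $(H_1)$ and the Cauchy--Schwarz inequality, $V\in L^2(\R^N)$. The product rule gives $\cE(U,\varphi)=\int V\varphi$ for every bounded $\varphi\in H^s(\R^N)$ such that $\chi\varphi\in H^s_0(\Omega)$. If $\chi\in C_c^\infty(\Omega\setminus\{0\})$, this shows that $U\in H^{2s}(\R^N)$. Hence $u\in H^1_{loc}(\Omega\setminus\{0\})$.

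Now take $\chi=\chi(x_1)\in[0,1]$, equal to $1$ for $x_1\le\lambda$ and to $0$ for $x_1\ge\lambda/2$. For $0<r\le|\lambda|/2$ let
\[
\zeta_r=(-D_rU)^+ .
\]
If $\zeta_r(x)>0$, then $x-re_1\in\Omega$ and $x_1<0$, so that $x\in\Omega$. Thus both $\zeta_r$ and $\zeta_r(\cdot+re_1)$ are admissible test functions, and
\[
\cE(\zeta_r)\le-\cE(D_rU,\zeta_r)=-\int D_rV\,\zeta_r\,dx .
\]
It follows that $\cE(\zeta_r)\le C\int|\xi|^{-2s}\min\{1,r^2|\xi|^2\}|\widehat V|^2d\xi$. Let $r_j=2^{-j}|\lambda|/2$. By \eqref{transl}, and since $4s-2\ge0$,
\begin{equation}\label{sum}
\sum_{j\ge0}\frac{\|D_{r_j}\zeta_{r_j}\|_2^2}{r_j^2}\le C\int\sum_{j\ge0}r_j^{4s-2}\min\big\{|r_j\xi|^{-2s},|r_j\xi|^{2-2s}\big\}|\widehat V|^2d\xi\le C\|V\|_2^2 .
\end{equation}
For real numbers $p,q$ one has
\[
2(p^+)^2+2(q^+)^2\le((p+q)^+)^2+2(p^+-q^+)^2,
\]
because $p^++q^+$ equals either $(p+q)^+$ or $|p^+-q^+|$. We take $p=-D_rU(x)$ and $q=-D_rU(x-re_1)$, so that $p+q=-D_{2r}U(x)$, and integrate:
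\[
\Big\|\frac{\zeta_r}{r}\Big\|_2^2\le\Big\|\frac{\zeta_{2r}}{2r}\Big\|_2^2+\frac{\|D_r\zeta_r\|_2^2}{2r^2}.
\]
By \eqref{sum}, the sequence $\zeta_{r_j}/r_j$ is bounded in $L^2$. A weak limit $\zeta$ of a subsequence has bounded support, and $\partial_1U\ge-\zeta$ in the sense of distributions. Since $U$ has bounded support, on a.e.\ line it has total variation at most $2\int\zeta\,dx_1$.

The same argument applies on the side $x_1>0$. Here $N\ge2$, so a.e.\ line misses the origin. Therefore, on a.e.\ line, $u$ is locally absolutely continuous in the chord and has bounded variation near its endpoints. Moreover $u(\cdot,x')\in H^s(\R)$ for a.e.\ $x'$, and for $s\ge1/2$ such a function has no jumps. Hence $u(\cdot,x')\in W^{1,1}(\R)$, and $\int_{\Sigma_\lambda}|\partial_1u|\le2\int\zeta$.
\end{proof}

The second result is used in case $(b)$. Its first part follows the method of admissible deformations of Savar\'e \cite{Sa}. We denote by $O_r(x)$ the essential oscillation of $u(\cdot,x')$ on $(x_1-r,x_1+r)$.

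\begin{proposition}\label{regb}
Assume $(H_0)$ and $(H_2)$, let $u$ be a solution, and put $\sigma=1/(1+\beta)$. For every $\lambda<0$ and all small $r>0$,
\[
\|O_r\|_{L^2(\Sigma_\lambda)}\le Cr^\sigma .
\]
\end{proposition}

\begin{proof}
We have $1/2<\sigma<1$. The condition $\beta\ge\frac{1-2s}{1+2s}$ is equivalent to each of the two inequalities
\begin{equation}\label{exponents}
\sigma\le s+\frac12,\qquad\sigma\le\frac{2s}{1-\beta}.
\end{equation}

Let $\chi(x_1)\in[0,1]$ be smooth, equal to $1$ for $x_1\le\lambda/2$ and to $0$ for $x_1\ge\lambda/4$. Let $\Phi_t$ be the flow of the field $\chi(x_1)e_1$, and let $T_t\varphi=\varphi\circ\Phi_t^{-1}$. For $0\le t\le1$, the map $\Phi_t$ sends $\Omega':=\Omega_{\lambda/4}$ into itself and is the identity outside $\Sigma_{\lambda/4}$. So $\varphi_t:=T_tu-u$ is a bounded function in $H^s_0(\Omega')$. Put $a(t)=\|\varphi_t\|_2$.

The maps $\Phi_t^{\pm1}$ have Lipschitz constant at most $1+Ct$. By a change of variables, $\cE(T_tu)\le\cE(u)+Ct$. Let $H(x,\tau)=\int_0^\tau h(x,\theta)\,d\theta$. By $(H_2)$, on $\Omega'$ we have $|H(x,u)|+|H(x,T_tu)|\le C(1+|v|)$ and
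\[
v\varphi_t\ge H(x,T_tu)-H(x,u)-C|\varphi_t|^{1+\beta}.
\]
By $(H_0)$ we have $H(\Phi_t(x),\tau)\ge H(x,\tau)$ for $x\in\Omega'$, and so
\[
\int_{\Omega'}H(x,T_tu)\,dx=\int_{\Omega'}H(\Phi_t(x),u)\det D\Phi_t\,dx\ge\int_{\Omega'}H(x,u)\,dx-Ct .
\]
From \eqref{expand} and H\"older's inequality we obtain
\begin{equation}\label{savare}
\cE(\varphi_t)\le Ct+Ca(t)^{1+\beta}.
\end{equation}

The operator $T_t-I$ has norm at most $C$ on $L^2$, and at most $Ct$ from $H^1$ to $L^2$. By interpolation, $\|(T_t-I)\varphi_t\|_2\le Ct^s\cE(\varphi_t)^{1/2}$. Since $2\varphi_t=\varphi_{2t}-(T_t-I)\varphi_t$, inequality \eqref{savare} gives, for $t\le1/2$,
\[
2a(t)\le a(2t)+Ct^{s+1/2}+Ct^sa(t)^{(1+\beta)/2}.
\]
Fix $\kappa\in(2^\sigma,2)$. By Young's inequality the last term is at most $(2-\kappa)a(t)+Ct^{2s/(1-\beta)}$. Thus \eqref{exponents} yields
\[
\frac{a(t)}{t^\sigma}\le\frac{2^\sigma}{\kappa}\,\frac{a(2t)}{(2t)^\sigma}+C,
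\]
and by iteration $a(t)\le Ct^\sigma$. In $\Sigma_{\lambda/2}$ we have $\varphi_t=-D_tu$, whence
\begin{equation}\label{nik}
\|D_tu\|_{L^2(\Sigma_{\lambda/2})}\le Ct^\sigma .
\end{equation}

To pass to the oscillation, let $u^{(\rho)}(x)=\rho^{-1}\int_0^\rho u(x-\theta e_1)\,d\theta$. Then
\[
(u^{(\rho/2)}-u^{(\rho)})(x)=\frac1\rho\int_0^{\rho/2}D_{\rho/2}u(x-\theta e_1)\,d\theta,\qquad\partial_1u^{(r)}=\frac1rD_ru .
\]
For $\rho\le r<|\lambda|/4$, the first identity gives
\[
\sup_{|y_1-x_1|<r}|u^{(\rho/2)}-u^{(\rho)}|(y_1,x')\le\rho^{-1/2}\|D_{\rho/2}u(\cdot,x')\|_{L^2(x_1-2r,\,x_1+r)} .
\]
By \eqref{nik}, the right-hand side has norm at most $Cr^{1/2}\rho^{\sigma-1/2}$ in $L^2(\Sigma_\lambda)$. By the second identity and \eqref{nik}, the oscillation of $u^{(r)}$ on $(x_1-r,x_1+r)$ has norm at most $Cr^\sigma$. As $u^{(\rho)}\to u$ a.e.\ and $\sigma>1/2$, we conclude by summing over $\rho=2^{-j}r$, $j\ge0$.
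\end{proof}

\section{Comparison principles}

We begin by constructing the symmetrization. Sets are identified when they differ by a null set. Fix $\lambda\in(-R,0)$ and let
\[
W(m)=(\lambda-m)^+,
\]
so that $0\le W\le R$ on $(-R,R)$. Let $E\subset(-R,R)$ be a finite union of intervals with disjoint closures. We translate each interval so that its midpoint solves $\dot m=W(m)$. When two intervals touch, we merge them and continue with the same rule. After finitely many mergers, this defines a set $E^t\subset(-R,R)$ for all $t\ge0$, with $|E^t|=|E|$.

An interval $I$ is contained in an interval $J$ exactly when their midpoints satisfy $|m_I-m_J|\le(|J|-|I|)/2$. Since $W$ is nonincreasing, $|m_I-m_J|$ does not increase between mergers. Hence $E\subset F$ implies $E^t\subset F^t$. Consequently, for any $E$ and $F$,
\[
|E^t\setminus F^t|\le|(E\cup F)^t|-|F^t|=|E\setminus F| .
\]
So $E\mapsto E^t$ extends by continuity to all measurable subsets of $(-R,R)$, and it still preserves measure and inclusion.

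\begin{lemma}\label{flow}
Let $E\subset(-R,R)$ be measurable.
\begin{itemize}
\item[i)] If $E\subset(\lambda,R)$, then $E^t=E$. If $E\subset(-d,d)$, then $E^t\subset(-d,d)$.
\item[ii)] If $E$ contains (respectively, is disjoint from) an interval $(p,q)$, then $E^t$ contains (respectively, is disjoint from) $(p+Rt,q)$.
\item[iii)] $E\cap(\lambda,R)\subset E^t$ and $|(E^t\setminus E)\cap(\lambda,R)|\le Rt$.
\item[iv)] If $E\subset(-d,d)$, and $k\in L^1(-d,d)$ is even and nonincreasing on $(0,d)$, then $\int_{E^t}k\ge\int_Ek$.
\end{itemize}
\end{lemma}

\begin{proof}
By approximation we may assume that $E$ is a finite union of intervals. Intervals with midpoint at least $\lambda$ do not move, which gives i). All endpoints move to the right with speed at most $R$, which gives ii). A moving interval has its left endpoint below $\lambda$. So no point of $(\lambda,R)$ is ever vacated, and at each time at most one moving interval reaches $\lambda$. This gives iii). Finally, a moving interval $(p,q)$ has $|q|<|p|$, so $k(q)\ge k(p)$, and iv) follows.
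\end{proof}

For a nonnegative $u\in L^1((-R,R)^N)$, extended by zero, we define
\[
E_\tau=E_\tau(x')=\{x_1:u(x_1,x')>\tau\},\qquad u^t(\cdot,x')=\int_0^\infty\mathbf 1_{E_\tau^t}\,d\tau .
\]
The map $u\mapsto u^t$ is an $L^1$ contraction on each line, and it preserves the measure of superlevel sets. Approximating $u$ by \emph{step functions}, that is, finite combinations of indicator functions of boxes, we see that $u^t$ is measurable and that $t\mapsto u^t$ is continuous in $L^1(\R^N)$.

To measure the failure of the reflection inequalities we use
\[
P_\mu(u)=\int_{\Sigma_\mu}(u-u_\mu)^+dx,\qquad Q_\lambda(u)=\int_{\Sigma_\lambda}(u_\lambda-u)^+dx .
\]
Both are continuous on $L^1(\R^N)$.

\begin{proposition}\label{decrease}
Let $u\in H^s_0(\Omega)$ be nonnegative and let $\mu<\lambda$. Then $u^t\in H^s_0(\Omega)$ and, for some $c=c(N,s,R)>0$,
\[
\cE(u^t)\le\cE(u)-c(\lambda-\mu)^2\int_0^tP_\mu(u^\theta)\,Q_\lambda(u^\theta)\,d\theta .
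\]
\end{proposition}

\begin{proof}
For $0<\e\le1$ let $K_\e(z)=c_{N,s}(|z|^2+\e^2)^{-(N+2s)/2}$. There is $c>0$, independent of $\e$, such that on $(-2R,2R)^N$ the function $\partial_1K_\e(z)+cz_1$, which is odd in $z_1$, is nonnegative for $z_1<0$. Let $I,J\subset(-R,R)$ be intervals with $m_I\le m_J$. The density of $x_1-y_1$, for $(x_1,y_1)\in I\times J$, is symmetric and unimodal about $m_I-m_J\le0$. It is therefore at least as large at $-r$ as at $r$, for each $r>0$. It follows that
\begin{equation}\label{two}
\int_I\int_J\partial_1K_\e(x-y)\,dy_1\,dx_1\ge c\,|I|\,|J|\,(m_J-m_I).
\end{equation}

Suppose first that $u$ is a step function, so that only finitely many mergers occur. Let $\nu_t$ be the distribution of the midpoints, weighted by length:
\[
\nu_t=\int_{\R^{N-1}}\int_0^\infty\sum_{I\text{ component of }E_\tau^t(x')}|I|\,\delta_{m_I}\,d\tau\,dx' .
\]
Put $\mathcal I_\e(u)=\iint K_\e(x-y)u(x)u(y)\,dx\,dy$. The relative velocity of $I$ and $J$ is $W(m_I)-W(m_J)$. By \eqref{two}, between mergers,
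\begin{align*}
\frac d{dt}\mathcal I_\e(u^t)&\ge c\iint(W(m)-W(m'))(m'-m)\,d\nu_t(m)\,d\nu_t(m')\\
&\ge c(\lambda-\mu)^2\,\nu_t((-\infty,\mu))\,\nu_t((\lambda,\infty)).
\end{align*}
If $m_I\ge\mu$, the part of $I$ below $\mu$ is contained in the reflection of $I$ about $\mu$. Hence $P_\mu(u^t)\le\nu_t((-\infty,\mu))$, and in the same way $Q_\lambda(u^t)\le\nu_t((\lambda,\infty))$. Thus
\[
\mathcal I_\e(u^t)\ge\mathcal I_\e(u)+c(\lambda-\mu)^2\int_0^tP_\mu(u^\theta)\,Q_\lambda(u^\theta)\,d\theta .
\]
Both sides are continuous in $L^1$, so this holds for the given $u$. Finally,
\[
\frac12\iint(u(x)-u(y))^2K_\e(x-y)\,dx\,dy=\|K_\e\|_1\|u\|_2^2-\mathcal I_\e(u)
\]
and $\|u^t\|_2=\|u\|_2$. Letting $\e\to0$, we obtain the inequality by monotone convergence. By Lemma \ref{flow} i), $u^t$ vanishes outside $\Omega$.
\end{proof}

The next theorem takes the place of the comparison principle in small domains.

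\begin{theorem}[Weak comparison principle]\label{weak}
Assume $(H_0)$ and either $(a)$ or $(b)$. Let $u$ be a solution and let $\mu<\lambda<0$. Then
\[
u\le u_\mu\ \text{ a.e.\ in }\Sigma_\mu\qquad\text{or}\qquad u\ge u_\lambda\ \text{ a.e.\ in }\Sigma_\lambda .
\]
\end{theorem}

\begin{proof}
We may assume that $\lambda>-R$. Let $z=u^t-u$, and let $M>0$ be an upper bound for $u$ outside $B_{|\lambda|}$. For $\tau\ge M$ the sets $E_\tau$ lie in $(\lambda,R)$ and do not move. So $z\ne0$ only at points where $u\le M$ and $u^t\le M$. In particular $z\in H^s_0(\Omega)\cap L^\infty(\Omega)$. By Lemma \ref{flow} ii) and iii), on a.e.\ line,
\begin{equation}\label{z}
|z|\le O_{2Rt},\qquad z\ge0\ \text{ for }x_1>\lambda,\qquad\int_\lambda^\infty z\,dx_1\le RMt .
\end{equation}
Also, $z\equiv0$ on the lines whose chord $(-d,d)$ has $d\le|\lambda|$. We claim that
\begin{equation}\label{claim}
\liminf_{t\to0^+}\frac1t\Big(2\int vz\,dx+\cE(z)\Big)\ge0 .
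\end{equation}
Together with \eqref{expand} and Proposition \ref{decrease}, this gives $P_\mu(u)Q_\lambda(u)=0$, which is the theorem.

\medskip
\noindent\emph{Proof of \eqref{claim} in case $(a)$.} Fix a line which misses the origin and on which $u\in W^{1,1}(\R)$. By Proposition \ref{rega}, a.e.\ line is of this kind. We use the continuous representative of $u$ on this line, write $u'=\partial_1u$, and define $v=h(\cdot,u)$ at every point of the chord. Then $v$ is bounded on the line.

By the area formula, $n(\tau):=\#\{u=\tau\}$ is integrable on $(0,\infty)$. A function of one variable has at most countably many local minimum values. Hence, for a.e.\ $\tau>0$, the set $E_\tau$ is a finite union of intervals with disjoint closures. For bounded measurable $\psi$ put
\[
\Lambda(\psi)=\int_0^\infty\sum_{(p,q)\text{ component of }E_\tau}W\Big(\frac{p+q}2\Big)\big(\psi(q)-\psi(p)\big)\,d\tau .
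\]
Since $|E_\tau^t\,\triangle\,E_\tau|\le Rt\,n(\tau)$, dominated convergence shows that
\begin{equation}\label{limit}
\lim_{t\to0^+}\frac1t\int\psi z\,dx_1=\Lambda(\psi)
\end{equation}
when $\psi$ is continuous. For any bounded measurable $\psi$ we have
\[
|\Lambda(\psi)|\le R\int|\psi||u'|\,dx_1,\qquad\limsup_{t\to0^+}\frac1t\int|\psi||z|\,dx_1\le4R\int|\psi||u'|\,dx_1 .
\]
The first bound is the area formula. The second holds because, by \eqref{z}, $|z|/(4Rt)$ is bounded by the average of $|u'|$ over $(x_1-2Rt,x_1+2Rt)$, and these averages converge to $|u'|$ in $L^1$. Approximating $v$ in $L^1(|u'|\,dx_1)$ by bounded continuous functions, we deduce \eqref{limit} for $\psi=v$. Each term of $\Lambda(v)$ with $W\ne0$ has $|q|<|p|$, and then $(H_0)$ gives
\[
v(q)-v(p)=h(q,x',\tau)-h(p,x',\tau)\ge0 .
\]
Thus $\Lambda(v)\ge0$.

It remains to integrate in $x'$. By $(H_1)$, $|v|\le C$ for $|x_1|\ge|\lambda|$. At the points with $|x_1|<|\lambda|$ and $z\ne0$, we have $v\ge h(\lambda,x',u)\ge-C$, by $(H_0)$ and $(H_1)$. So \eqref{z} gives, for small $t$,
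\[
\frac1t\int vz\,dx_1\ge-C-C\int_{-\infty}^{\lambda/2}|\partial_1u|\,dx_1 .
\]
The right-hand side is integrable over $(-R,R)^{N-1}$ by Proposition \ref{rega}. Fatou's lemma now gives \eqref{claim}.

\medskip
\noindent\emph{Proof of \eqref{claim} in case $(b)$.} Let $\omega$ be the modulus in $(H_2)$ for $r=|\lambda|$ and this $M$. On a line with chord $(-d,d)$, $d>|\lambda|$, put
\[
k(x_1,\tau)=h\big(-\max\{|x_1|,|\lambda|\},x',\tau\big).
\]
This function is even and nonincreasing in $|x_1|$. On a.e.\ line, $\sup_{\tau\le M}|k(\cdot,\tau)|$ is integrable, by $(H_2)$ and since $v\in L^1$. We have $k=h$ for $|x_1|\ge|\lambda|$, while $k\le h$ and $z\ge0$ for $|x_1|<|\lambda|$. Therefore
\[
vz\ge k(x_1,u)\,z\ge\int_u^{u^t}k(x_1,\tau)\,d\tau-\omega(|z|)|z| .
\]
By Lemma \ref{flow} iv),
\[
\int_{-d}^d\int_u^{u^t}k\,d\tau\,dx_1=\int_0^M\Big(\int_{E_\tau^t}k\,dx_1-\int_{E_\tau}k\,dx_1\Big)d\tau\ge0 .
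\]
Integrating in $x'$, we get
\begin{equation}\label{loss}
\int vz\,dx\ge-\int\omega(|z|)|z|\,dx .
\end{equation}

Fix $\e>0$. By $(H_2)$, $\omega(\rho)\rho\le\e\rho^{1+\beta}+C_\e\rho^2$ for $0\le\rho\le M$. By \eqref{z} and Proposition \ref{regb}, $\|z\|_{L^2(\Sigma_\lambda)}\le Ct^\sigma$. Since $\sigma(1+\beta)=1$, H\"older's inequality gives
\begin{equation}\label{left}
\int_{\Sigma_\lambda}\omega(|z|)|z|\,dx\le C\e t+C_\e t^{2\sigma}.
\end{equation}

The half-space $\{x_1>\lambda\}$ contains the singularity, and there we use the term $\cE(z)$. Let $Z=\{x_1>\lambda,\ z>2\e\}$ and $\ell=2RMt/\e$. By \eqref{z}, the set $\{x_1>\lambda,\ z>\e\}$ has length at most $\ell/2$ on a.e.\ line. So, for a.e.\ $x\in Z$, we have $z(x+re_1)\le\e$ for at least half of the values $r\in(0,\ell)$. By \eqref{transl},
\[
\e^2|Z|\le\frac2\ell\int_0^\ell\|D_rz\|_2^2\,dr\le C\ell^{2s}\cE(z).
\]
Using \eqref{z} once more,
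\begin{equation}\label{right}
\int_{\{x_1>\lambda\}}\omega(z)z\,dx\le C\omega(2\e)t+C|Z|\le C\omega(2\e)t+C_\e t^{2s}\cE(z).
\end{equation}
For small $t$ the last term is at most $\cE(z)/2$. As $2\sigma>1$, inequalities \eqref{loss}--\eqref{right} show that the lower limit in \eqref{claim} is at least $-C\e-C\omega(2\e)$. We conclude by letting $\e\to0$.
\end{proof}

The strong comparison principle needs no regularity of $h$ in its almost everywhere form. The barrier in the second part of the proof is the usual one for antisymmetric functions; compare \cite{JW}.

\begin{proposition}[Strong comparison principle]\label{strong}
Assume $(H_0)$. Let $u$ be a solution and let $\lambda<0$. Suppose that $w:=u_\lambda-u$ is nonnegative in $\Sigma_\lambda$ and not identically zero. Then $w>0$ a.e.\ in $\Omega_\lambda$. If moreover $(H_2)$ holds and $u$ is continuous in $\Omega\setminus\{0\}$, then $w>0$ everywhere in $\Omega_\lambda\setminus\{0_\lambda\}$.
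\end{proposition}

\begin{proof}
For $x,y\in\Sigma_\lambda$ put
\[
J(x,y)=K(x-y)-K(x-y_\lambda)>0,\qquad\kappa(x)=2\int_{\Sigma_\lambda}K(x-y_\lambda)\,dy .
\]
Let $\varphi\in H^s(\R^N)$ be bounded, with compact support in $\Omega_\lambda$. For every $\psi\in H^s(\R^N)$ with $\psi_\lambda=-\psi$, a reflection gives
\begin{equation}\label{half}
\cE(\psi,\varphi)=\frac12\iint_{\Sigma_\lambda\times\Sigma_\lambda}(\psi(x)-\psi(y))(\varphi(x)-\varphi(y))J\,dx\,dy+\int_{\Sigma_\lambda}\kappa\psi\varphi\,dx .
\end{equation}
Since $\varphi_\lambda$ is also supported in $\Omega$, we have $\cE(w,\varphi)=\int(v_\lambda-v)\varphi$. By $(H_0)$,
\begin{equation}\label{vdiff}
v_\lambda-v\ge h(x,u_\lambda)-h(x,u)\qquad\text{in }\Omega_\lambda .
\end{equation}

Let $S=\Omega_\lambda\cap\{w=0\}$. Take $0\le\eta\in C_c^\infty(\Omega_\lambda)$, $G_\e=(1-|w|/\e)^+$ and $\varphi=\eta G_\e$. By dominated convergence and \eqref{vdiff}, as $\e\to0$,
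\[
\cE(w,\varphi)\to\int_S(v_\lambda-v)\eta\,dx\ge0 .
\]
Now consider \eqref{half} with $\psi=w$. The last term tends to zero. By symmetry, the first one is the integral over $\{w(x)<w(y)\}$ of
\[
(w(x)-w(y))\,\eta(x)\,(G_\e(x)-G_\e(y))J+(w(x)-w(y))\,G_\e(y)\,(\eta(x)-\eta(y))J .
\]
The integral of the second summand tends to zero by dominated convergence, because $w(y)>0$. The first summand is nonpositive, and for $x\in S$ it tends to $-\eta(x)w(y)J$. By Fatou's lemma,
\[
\int_S\eta(x)\int_{\Sigma_\lambda}w(y)J(x,y)\,dy\,dx\le0 .
\]
The inner integral is positive and $\eta$ is arbitrary, so $|S|=0$.

For the second statement, suppose that $w(x^0)=0$ at some $x^0\in\Omega_\lambda\setminus\{0_\lambda\}$. By continuity and the first part, there is a nonzero $\psi\in C_c^\infty(\Omega_\lambda\setminus\{x^0\})$ with $0\le\psi\le w$ in $\Sigma_\lambda$. Then
\[
(-\Delta)^s(\psi-\psi_\lambda)(x^0)=-\int_{\Sigma_\lambda}\psi(y)J(x^0,y)\,dy=:-3c<0 .
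\]
By \eqref{vdiff} and $(H_2)$, there is a small ball $B\subset\Omega_\lambda\setminus\{0_\lambda\}$ centered at $x^0$ in which $\psi=0$, $(-\Delta)^s(\psi-\psi_\lambda)\le-2c$ and $v_\lambda-v\ge-c$. Choose $0\le\eta\in C_c^\infty(B)$ with $\eta(x^0)>0$ and $|(-\Delta)^s(\eta-\eta_\lambda)|\le c$. Put $b=\psi+\eta-\psi_\lambda-\eta_\lambda$. The function $\varphi=(b-w)^+\mathbf 1_{\Sigma_\lambda}$ is supported in the support of $\eta$, and $\cE(b-w,\varphi)\le0$. By \eqref{half}, $\cE(b-w,\varphi)\ge\int\kappa\varphi^2$. So $\varphi=0$ and $w(x^0)\ge\eta(x^0)>0$, a contradiction.
\end{proof}

\section{Symmetry of solutions}

We first prove monotonicity on the side opposite to the center of mass.

\begin{proposition}\label{mono}
Under the assumptions of Theorem \ref{main}, suppose that $\int x_1u\,dx\ge0$. Then, for every $\mu<0$, we have $u\le u_\mu$ a.e.\ in $\Sigma_\mu$ and $u<u_\mu$ a.e.\ in $\Omega_\mu$. Moreover, $u>0$ a.e.\ in $\Omega$.
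\end{proposition}

\begin{proof}
For every $\lambda<0$,
\[
\int_{\Sigma_\lambda}(\lambda-x_1)(u_\lambda-u)\,dx=\int_{\R^N}(x_1-\lambda)u\,dx>0 .
\]
So the inequality $u\ge u_\lambda$ in $\Sigma_\lambda$ fails for every $\lambda<0$. Theorem \ref{weak}, with $\lambda=\mu/2$, gives $u\le u_\mu$ in $\Sigma_\mu$, and we have just seen that $u\not\equiv u_\mu$. By Proposition \ref{strong}, $u<u_\mu$ a.e.\ in $\Omega_\mu$. In particular, $u>0$ a.e.\ in the reflection of $\Omega_\mu$ across $\{x_1=\mu\}$. These reflected sets cover $\Omega$ as $\mu$ runs through the negative rationals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $\widetilde u(x)=u(-x_1,x')$ is also a solution. Exchanging $u$ and $\widetilde u$ if necessary, we may assume that $\int x_1u\,dx\ge0$. Proposition \ref{mono} then gives \eqref{strict} and the positivity of $u$, and hence of $\widetilde u$.

Let $\lambda<0$. On each chord $(-d,d)$, the points sufficiently close to $d$ are reflected across $\{x_1=\lambda\}$ to points of $\Sigma_\lambda\setminus\Omega$. Thus $\widetilde u=0<\widetilde u_\lambda$ on a subset of $\Sigma_\lambda$ of positive measure. By Theorem \ref{weak}, $\widetilde u\le\widetilde u_\mu$ in $\Sigma_\mu$ for all $\mu<0$. Letting $\mu\to0$ in this inequality and in $u\le u_\mu$, we find that $\widetilde u\le u\le\widetilde u$ a.e.\ in $\{x_1<0\}$. So $u$ is even in $x_1$.

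Suppose that $(b)$ holds and that $u$ is continuous in $\Omega\setminus\{0\}$. If $x_1<y_1<0$ lie on the same chord, then Proposition \ref{strong} with $\lambda=(x_1+y_1)/2$ gives $u(x_1,x')<u(y_1,x')$.

Finally, let $\Omega$ be a ball and let $h$ be radial in $x$. Then $(H_0)$ holds in every direction. So $u$ is invariant under all reflections that fix the origin, and is therefore radial. By \eqref{strict}, its profile is a.e.\ equal to a nonincreasing function which is constant on no interval.
\end{proof}

\begin{remark}
In case $(a)$, the assumption $s\ge1/2$ was used only through Proposition \ref{rega}. Hence, for $N\ge2$ and any $s\in(0,1)$, conditions $(H_0)$ and $(H_1)$ imply the symmetry of every solution such that $\partial_1u\in L^1(\R^N)$.
\end{remark}

\begin{remark}\label{sign}
The condition $g\ge0$ in \eqref{hardy} is not listed among the hypotheses of \cite{BMS}, but it is used in the proof there, and it cannot be dropped. Take $\Omega=B_1$, $f\equiv1$ and $g(\tau)=-\tau$. The solution satisfies $0\le u\le u_0$, where $u_0$ is the torsion function recalled in the next section, and $u_0-u$ is the Green potential of $u|x|^{-2s}$. If $u$ were radially nonincreasing, this potential would be unbounded near the origin, which is impossible.
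\end{remark}

\section{Failure of symmetry for $s<1/2$}

When $s<1/2$, a function with bounded fractional Laplacian can be rough enough to be injective outside a null set. Its fractional Laplacian is then a function of its values.

\begin{proof}[Proof of Theorem \ref{counter}]
Let $u_0=c(1-|x|^2)_+^s$, where $c>0$ is chosen so that $(-\Delta)^su_0=1$ in $B_1$ \cite{Ge}. Fix $\gamma\in(2s,1)$. Let $X$ be the closure in $C^\gamma(\R^N)$ of the Lipschitz functions with compact support in $B_1$. Since $\gamma>2s$, every $w\in X$ belongs to $H^s_0(B_1)$. Moreover, the integral defining $(-\Delta)^sw$ converges absolutely, it is a continuous function, and
\[
\|(-\Delta)^sw\|_\infty\le C\|w\|_{C^\gamma}.
\]

For $k\ge1$, let $\mathcal U_k$ be the set of those $w\in X$ for which there are finitely many compact sets $F_i\subset B_1$ such that
\begin{itemize}
\item[i)] $\operatorname{diam}F_i<1/k$ and $|B_1\setminus\bigcup_iF_i|<2^{-k}$;
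\item[ii)] the sets $(u_0+w)(F_i)$ are pairwise disjoint.
\end{itemize}
These conditions are stable under uniformly small perturbations of $w$, so $\mathcal U_k$ is open.

We show that $\mathcal U_k$ is dense. Let $w$ be Lipschitz with compact support in $B_1$, and fix $\rho,\theta\in(0,1)$. Choose $\eta\in C_c^\infty(B_1)$ with $\eta=1$ on $B_\rho$. Then $U=\eta(u_0+w)$ is Lipschitz with compact support in $B_1$. Let $\pi:\R\to\R$ be the continuous function which equals $j$ on $[j,j+\theta]$ and is affine on $[j+\theta,j+1]$, for each $j\in\mathbb Z$. Put
\[
\Pi_n(x)=\frac1n\big(\pi(nx_1),\dots,\pi(nx_N)\big),\qquad w_n=w+U\circ\Pi_n-U .
\]
For large $n$, the function $w_n-w$ has compact support in $B_1$. Its supremum norm is $O(1/n)$, and its Lipschitz constant is bounded independently of $n$. Since $\gamma<1$, it follows that $w_n\to w$ in $X$. On $B_\rho$ we have $u_0+w_n=U\circ\Pi_n$. This function is constant on each of the disjoint cubes $n^{-1}(j+[0,\theta]^N)$, $j\in\mathbb Z^N$, that lie in $B_\rho$. If $\rho$ and $\theta$ are close to $1$, these cubes satisfy i) for all large $n$. An arbitrarily small smooth perturbation of $w_n$, constant on each cube, makes the values on different cubes distinct. This proves density.

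By Baire's theorem there is $w\in\bigcap_k\mathcal U_k$ with $\|(-\Delta)^sw\|_\infty\le\e$. Let
\[
u=u_0+w,\qquad v=1+(-\Delta)^sw .
\]
Then $u$ is H\"older continuous, and $(-\Delta)^su=v\in[1-\e,1+\e]$ weakly in $B_1$. By the weak maximum principle, $u\ge(1-\e)u_0>0$ in $B_1$.

Let $F_i^k$ be the compact sets given by $w\in\mathcal U_k$, and put
\[
A_m=\bigcap_{k\ge m}\bigcup_iF_i^k,\qquad A=\bigcup_mA_m .
\]
The sets $A_m$ are compact and increasing, and $|B_1\setminus A|=0$ by i). For large $k$, two distinct points of $A$ lie in two different sets $F_i^k$. By ii), $u$ is injective on $A$. We may therefore define
\[
f(u(x))=v(x)\quad\text{for }x\in A,\qquad f=1\quad\text{outside }u(A).
\]
The restriction of $u$ to $A_m$ is a homeomorphism onto the compact set $u(A_m)$, so $f$ is continuous on that set. Hence $f$ is a Borel function. Since $v=f(u)$ a.e.\ in $B_1$, the function $u$ solves \eqref{ball}.

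Finally, let $T$ be an isometry of $B_1$ with $u\circ T=u$. Then $Tx=x$ for all $x\in A\cap T^{-1}(A)$. This set has full measure in $B_1$, so $T$ is the identity.
\end{proof}

\end{document}
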